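\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cd}{\circledast}
\newcommand{\h}{\mathcal H}
\newcommand{\g}{\mathcal G}
\newcommand{\fg}{\mathcal F^Q(\mathcal G)}
\newcommand{\D}{\mathfrak D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}{\Large\bf
A short proof of the chaotic decomposition\\ for L\'evy processes with generalized statistics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
Let $Q$ be a Hermitian kernel of modulus one on a space $T$ with a non-atomic measure, and let $\nu$ be a probability measure on $\mathbb R$. With these data Bo\.zejko, Lytvynov and Wysocza\'nski associated a $Q$-L\'evy process, and they proved that its noncommutative $L^2$-space has a Nualart--Schoutens-type chaotic decomposition. We give a short, self-contained proof of their theorem. We filter the $Q$-Fock space by the degree in the jump variables, disregarding the number of particles. A product of powers of disjoint increments, applied to the vacuum, then coincides with a multiple stochastic integral up to terms of lower degree, and these terms need not be computed. The proof uses no commutation relations, no combinatorics of inversions and no analytic vectors. It requires only that the moments of $\nu$ be finite, in place of the original exponential moment condition.
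}

\section{Introduction}

In 2000, Nualart and Schoutens \cite{NS} showed that every square-integrable functional of a L\'evy process with an exponential moment is an orthogonal sum of multiple integrals with respect to the orthogonalized power jump processes. Fock space treatments of this result were given by Lytvynov \cite{L} and by Das and Lytvynov \cite{DL}. Anshelevich \cite{A} obtained a version for $q$-L\'evy processes, $-1<q<1$, and Bo\.zejko and Lytvynov \cite{BL} obtained one for processes with freely independent values.

A different deformation of the Fock space is due to Liguori and Mintchev \cite{LM}. Here the exchange of two particles at points $s,t\in T$ produces a phase $Q(s,t)$. Bosons, fermions and anyons are special cases. Bo\.zejko, Lytvynov and Wysocza\'nski \cite{BLW} constructed L\'evy processes for these statistics. Such a process is a field $\xi$ in the $Q$-Fock space over $L^2(T\times\mathbb R,\sigma\otimes\nu)$, so that each particle has a position $t\in T$ and a jump $x\in\mathbb R$. Their paper culminates in the chaotic decomposition for $\xi$, \cite[Theorem~7.2]{BLW}. The anyon case was studied further in \cite{BLR}.

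The aim of the present paper is to give a simpler proof of this theorem. The main difficulty is to show that polynomials in $\xi$, applied to the vacuum $\Omega$, approximate all multiple integrals. In \cite[Proposition~6.7]{BLW}, this is done by a two-case induction on the number of particles plus the degree in the jumps. The induction relies on a formula for the annihilation of a $Q$-symmetric product, which comes from a recursion for the symmetrization operator \cite[Propositions~2.7 and~3.2]{BLW}. Moreover, each step applies a field operator, in general unbounded, to a vector which is only known to be a limit of polynomial vectors. One therefore needs the result to be such a limit again. This can be deduced from the analyticity of the vectors involved, which is stated without proof in \cite[Remark~6.3]{BLW}. The orthogonality relations are then derived from an explicit formula for the symmetrization in terms of inversions \cite[Proposition~2.8]{BLW}.

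We will need none of these steps. The idea is already visible in the identity
$$\xi(\Delta)^2\Omega=\chi_\Delta(t)\,x+\chi_\Delta\cd\chi_\Delta+\sigma(\Delta)\Omega$$
for the increment $\xi(\Delta)$ over a set $\Delta\subset T$. We regard the one-particle term as the leading one, because it has the highest degree in $x$. Only neutral operators raise this degree. Hence, for disjoint sets $\Delta_i$, the vector $\xi(\Delta_1)^{k_1+1}\dotsm\xi(\Delta_n)^{k_n+1}\Omega$ has a single leading term, which is found by counting neutral operators. The approximation follows by subtraction, and no field operator is ever applied to a limit. As a by-product, the theorem holds for every $\nu$ with finite moments, whether or not the polynomials are dense in $L^2(\mathbb R,\nu)$.

Let us indicate what is borrowed. The process, the multiple integrals, their expression \eqref{Y} and the plan of working in the Fock space are those of \cite{BLW}. The conjugation in Proposition~\ref{gauge} is due to Liguori and Mintchev \cite[Section~2]{LM}. Lemma~\ref{boxes} goes back to It\^o \cite{Ito}. The final norm computation is the usual one for occupation numbers, compare with \cite[Section~3]{DL}. Products of powers of disjoint increments already appear in \cite{NS}, where they are expanded by It\^o's formula. Our contribution is the leading term argument of Propositions~\ref{leading} and~\ref{cyclic}. All the facts just listed are proved below.

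In Sections~\ref{sym} and~\ref{fock}, we define the $Q$-Fock space and the process. (The $Q$-cumulants, which explain the name `$Q$-L\'evy process', play no role in the theorem, and we do not discuss them.) Section~\ref{vac} contains the leading term argument. In Section~\ref{chaos}, we deduce the chaotic decomposition, Theorem~\ref{main}.

\section{Symmetrization operator}\label{sym}

Throughout, $\sigma$ is a non-atomic Radon measure on a locally compact Polish space $T$, and $Q:T^2\to\mathbb C$ is a measurable function with
$$|Q(s,t)|=1,\qquad Q(s,t)=\overline{Q(t,s)}.$$
(If $Q$ is given only outside a symmetric null set, put $Q=1$ on that set.) We also fix a probability measure $\nu$ on $\mathbb R$ whose moments are all finite. Consider the complex Hilbert spaces
$$\h:=L^2(T,\sigma),\qquad \g:=L^2(T\times\mathbb R,\sigma\otimes\nu).$$
Elements of $\g^{\otimes n}$ are functions of $t\in T^n$ and $x\in\mathbb R^n$, and we write $fg$ for the function $f(t)g(x)$. For $k\in\mathbb Z_+^n$, where $\mathbb Z_+:=\{0,1,\dots\}$, put $x^k:=x_1^{k_1}\dotsm x_n^{k_n}$ and $|k|:=k_1+\dots+k_n$.

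The symmetric group $S_n$ acts on functions of $n$ variables by
$$(U_\pi F)(y_1,\dots,y_n):=F(y_{\pi(1)},\dots,y_{\pi(n)}),$$
where $y_i$ stands for $t_i$, $x_i$ or $(t_i,x_i)$. A function from $\h^{\otimes n}$ or $\g^{\otimes n}$ is called {\it $Q$-symmetric\/} if it is fixed by the operators
$$\Psi_j:=Q(t_j,t_{j+1})\,U_{(j,j+1)},\quad j=1,\dots,n-1.$$

\begin{proposition}[\cite{LM}]\label{gauge}
There is a measurable function $G$ on $T^n$ such that $|G|=1$ and $\Psi_j=G\,U_{(j,j+1)}\,G^{-1}$ for all $j$.
\end{proposition}

\begin{proof}
Take a countable base $(O_m)$ of $T$, and let $\prec$ order the points $t\in T$ lexicographically by the sequences $(\chi_{O_m}(t))_m$. Put
$$G(t):=\prod_{i<l,\ t_i\prec t_l}Q(t_i,t_l).$$
Almost every $t$ has distinct coordinates, and interchanging $t_j$ and $t_{j+1}$ affects only the contribution of this pair. So $G/U_{(j,j+1)}G$ is either $Q(t_j,t_{j+1})$ or $1/Q(t_{j+1},t_j)$, and these are equal.
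\end{proof}

Thus $\Psi_\pi:=GU_\pi G^{-1}$ is the unitary representation of $S_n$ generated by the $\Psi_j$. Its average $P_n:=\frac1{n!}\sum_{\pi}\Psi_\pi$ is the orthogonal projection onto the space of $Q$-symmetric functions, denoted by $\h^{\cd n}$ or $\g^{\cd n}$. Clearly,
\begin{equation}\label{psi}
P_n\Psi_\pi=P_n,\qquad \Psi_\pi(fg)=(\Psi_\pi f)(U_\pi g),
\end{equation}
and $P_n$ commutes with multiplication by functions which are symmetric in the usual sense. Since $\Psi_j$ acts only on the tensor factors $j$ and $j+1$, the average of $\Psi_\pi$ over a subgroup $S_{n_0}\times S_{n_1}\times\dotsm$ permuting consecutive blocks of variables is $P_{n_0}\otimes P_{n_1}\otimes\dotsm$. In particular,
\begin{equation}\label{assoc}
P_{n+1}(\mathbf 1\otimes P_n)=P_{n+1}.
\end{equation}

\section{$Q$-Fock space and $Q$-L\'evy processes}\label{fock}

The {\it $Q$-Fock space\/} is $\fg:=\bigoplus_{n\ge0}\g^{\cd n}\,n!$. Here and below, a constant written after a Hilbert space multiplies its scalar product. The vacuum is $\Omega:=1\in\g^{\cd0}:=\mathbb C$.

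For $d\in\mathbb Z_+$, let $\D_d$ be the linear span of the vectors
$$P_n(fx^k),\qquad n\ge0,\quad f\in\h^{\otimes n},\quad k\in\mathbb Z_+^n,\quad |k|\le d.$$
(For $n=0$ these are the multiples of $\Omega$.) By \eqref{psi}, $\D_d$ consists of all finite sequences of $Q$-symmetric functions which can be written as polynomials in $x$ of total degree $\le d$ with square-integrable coefficients. Note that there is no bound on the number of particles. We put $\D_{-1}:=\{0\}$ and $\D:=\bigcup_d\D_d$.

Let $B_0(T)$ be the space of bounded, measurable, real functions on $T$ with compact support, and let $\mathcal B_0(T)$ be the family of relatively compact Borel sets. For $h(t,x)=\varphi(t)r(x)$, with $\varphi\in B_0(T)$ and $r$ a real polynomial, the {\it creation, neutral\/} and {\it annihilation operators\/} act on $F\in\D\cap\g^{\cd n}$ by
\begin{align*}
a^+(h)F&:=P_{n+1}(h\otimes F),\\
a^0(h)F&:=\big(h(t_1,x_1)+\dots+h(t_n,x_n)\big)F,\\
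a^-(h)F&:=n\int_{T\times\mathbb R}h(y)F(y,\cdot)\,(\sigma\otimes\nu)(dy),
\end{align*}
with $a^0(h)\Omega=a^-(h)\Omega=0$. They map $\D$ into itself. On $\D$, the operator $a^0(h)$ is symmetric, and $a^-(h)$ is adjoint to $a^+(h)$ because $P_{n+1}$ is an orthogonal projection.

The {\it $Q$-L\'evy process\/} of \cite[Section~6]{BLW} is the family of operators
$$\la\varphi,\xi\ra:=a^+(\varphi)+a^0(\varphi x)+a^-(\varphi),\quad\varphi\in B_0(T).$$
We abbreviate $\xi(\Delta):=\la\chi_\Delta,\xi\ra$. Let $\mathscr P$ be the complex unital $*$-algebra generated by the process, let $\tau(p):=(p\Omega,\Omega)_{\fg}$, and let $L^2(\tau)$ be the Hilbert space obtained from $\mathscr P$ and the form $\tau(p_2^*p_1)$ by factoring out null vectors and completing. Since $\tau(p_2^*p_1)=(p_1\Omega,p_2\Omega)_{\fg}$, the map $p\mapsto p\Omega$ extends to a unitary operator
$$I:L^2(\tau)\to\overline{\mathscr P\Omega}\subset\fg.$$

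We say that $F\in\D$ {\it avoids\/} a set $\Delta\in\mathcal B_0(T)$ if each component of $F$ vanishes a.e.\ on the set where some $t_i$ lies in $\Delta$. The vacuum avoids every set. The following two properties are read off from the definitions, since $\Psi_\pi$ only permutes the variables and multiplies by a function of $t$.

\begin{itemize}
\item[(D)] The operators $a^\pm(\chi_\Delta)$ map $\D_d$ into $\D_d$, and $a^0(\chi_\Delta x)$ maps $\D_d$ into $\D_{d+1}$.

\item[(L)] Let $F$ avoid $\Delta$. Then $a^0(\chi_\Delta r)F=a^-(\chi_\Delta r)F=0$. If $\Delta'\cap\Delta=\varnothing$, then the vectors $a^\pm(\chi_{\Delta'}r)F$ and $a^0(\chi_{\Delta'}r)F$ also avoid $\Delta$.
\end{itemize}

\section{Cyclic subspace of the vacuum}\label{vac}

By an {\it off-diagonal box\/} we mean a set $B=\Delta_1\times\dots\times\Delta_n$ with mutually disjoint $\Delta_i\in\mathcal B_0(T)$.

\begin{lemma}\label{boxes}
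The indicators of off-diagonal boxes span a dense subspace of $\h^{\otimes n}$.
\end{lemma}

\begin{proof}
It suffices to approximate the indicator of $A_1\times\dots\times A_n$ with arbitrary $A_i\in\mathcal B_0(T)$. As $\sigma$ is non-atomic, we can split $A:=\bigcup_iA_i$ into finitely many cells of measure $\le\varepsilon$, so that each $A_i$ is a union of cells. The products of $n$ distinct cells are off-diagonal boxes, and the other products have total measure at most $\binom n2\varepsilon\,\sigma(A)^{n-1}$.
\end{proof}

The next proposition is the key step.

\begin{proposition}[Leading term]\label{leading}
For each off-diagonal box $B=\Delta_1\times\dots\times\Delta_n$ and each $k\in\mathbb Z_+^n$,
$$\xi(\Delta_1)^{k_1+1}\dotsm\xi(\Delta_n)^{k_n+1}\Omega-P_n(\chi_Bx^k)\in\D_{|k|-1}.$$
\end{proposition}

\begin{proof}
Write $\xi(\Delta_i)=a_i^++a_i^0+a_i^-$. By (L), the rightmost factor $\xi(\Delta_i)$ acts on a vector which avoids $\Delta_i$, so it acts as $a_i^+$. Hence the first vector in the statement equals
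$$\xi(\Delta_1)^{k_1}a_1^+\dotsm\xi(\Delta_n)^{k_n}a_n^+\Omega.$$
Expand the remaining $|k|$ field operators. By (D), every term with fewer than $|k|$ neutral operators lies in $\D_{|k|-1}$. The only other term is
$$(a_1^0)^{k_1}a_1^+\dotsm(a_n^0)^{k_n}a_n^+\Omega,$$
and it equals $P_n(\chi_Bx^k)$. Indeed, by induction on $n$ and \eqref{assoc}, it equals $(a_1^0)^{k_1}P_n(\chi_Bx_2^{k_2}\dotsm x_n^{k_n})$. The operator $a_1^0$ is multiplication by the symmetric function $\sum_j\chi_{\Delta_1}(t_j)x_j$, which commutes with $P_n$ and equals $x_1$ for $t\in B$.
\end{proof}

\begin{proposition}\label{cyclic}
We have $\overline{\mathscr P\Omega}=\overline{\D}$.
\end{proposition}

\begin{proof}
Clearly $\mathscr P\Omega\subset\D$. We show by induction that $\D_d\subset\overline{\mathscr P\Omega}$, the case $d=-1$ being trivial. Suppose that $\D_{d-1}\subset\overline{\mathscr P\Omega}$, and let $k\in\mathbb Z_+^n$ with $|k|\le d$. By Proposition~\ref{leading}, the bounded linear map $f\mapsto P_n(fx^k)$ sends the indicator of each off-diagonal box into $\overline{\mathscr P\Omega}$. By Lemma~\ref{boxes}, it sends all of $\h^{\otimes n}$ there.
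\end{proof}

\begin{remark}
In \cite{BLW}, it is assumed that $\int e^{\varepsilon|x|}\,\nu(dx)<\infty$ for some $\varepsilon>0$. Then the polynomials are dense in $L^2(\mathbb R,\nu)$, so $\overline\D=\fg$, and Proposition~\ref{cyclic} says that the vacuum is cyclic. We will not use this.
\end{remark}

\section{Nualart--Schoutens-type chaotic decomposition}\label{chaos}

For $i\in\mathbb Z_+$, let $p^{(i)}$ be a real monic polynomial of degree $i$ which is orthogonal in $L^2(\mathbb R,\nu)$ to all polynomials of lower degree, and let $C_i:=\int(p^{(i)})^2\,d\nu$. As an element of $L^2(\mathbb R,\nu)$, $p^{(i)}$ is unique. It is zero if the support of $\nu$ has at most $i$ points. For $k\in\mathbb Z_+^n$, put $p_k(x):=p^{(k_1)}(x_1)\dotsm p^{(k_n)}(x_n)$. The {\it orthogonalized power jump processes\/} are
$$Y_i(\Delta):=a^+(\chi_\Delta p^{(i)})+a^0(\chi_\Delta\,xp^{(i)})+a^-(\chi_\Delta p^{(i)}),\quad\Delta\in\mathcal B_0(T).$$

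Let $B=\Delta_1\times\dots\times\Delta_n$ be an off-diagonal box. By (L), only the creation operators contribute to the left hand side of the following formula, so \eqref{assoc} gives
\begin{equation}\label{Y}
Y_{k_1}(\Delta_1)\dotsm Y_{k_n}(\Delta_n)\Omega=P_n(\chi_Bp_k).
\end{equation}
By Proposition~\ref{cyclic}, the range of $I$ contains $\D$. Hence the product $Y_{k_1}(\Delta_1)\dotsm Y_{k_n}(\Delta_n)$ is identified with an element of $L^2(\tau)$, namely the preimage of \eqref{Y} under $I$. This element is, by definition, the {\it multiple stochastic integral\/} of $\chi_B$. By \eqref{Y} and Lemma~\ref{boxes}, the integral has a unique bounded linear extension to $f\in\h^{\otimes n}$, which is
\begin{equation}\label{int}
\int_{T^n}f(t)\,Y_{k_1}(dt_1)\dotsm Y_{k_n}(dt_n)=I^{-1}P_n(fp_k).
\end{equation}

Let $\mathbb Z_{+,\,\mathrm{fin}}^\infty$ be the set of sequences $\alpha=(\alpha_0,\alpha_1,\dots)$ in $\mathbb Z_+$ with $|\alpha|:=\sum_i\alpha_i<\infty$. For such $\alpha$, put
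$$\mathbb F_\alpha:=\big(\h^{\cd\alpha_0}\otimes\h^{\cd\alpha_1}\otimes\dotsm\big)\prod_{i\ge0}\alpha_i!\,C_i^{\alpha_i},$$
where $0^0:=1$, and $\mathbb F_\alpha=\{0\}$ if the product vanishes. For $\alpha=0$, we have $\mathbb F_\alpha=\mathbb C$, and the corresponding integrals are the constants.

\begin{theorem}\label{main}
Let all moments of $\nu$ be finite. Then the map
\begin{multline*}
(f_\alpha)\mapsto\sum_{\alpha\in\mathbb Z_{+,\,\mathrm{fin}}^\infty}\int_{T^{|\alpha|}}f_\alpha(t)\,Y_0(dt_1)\dotsm Y_0(dt_{\alpha_0})\\
\times Y_1(dt_{\alpha_0+1})\dotsm Y_1(dt_{\alpha_0+\alpha_1})\dotsm
\end{multline*}
is a unitary operator from $\bigoplus_\alpha\mathbb F_\alpha$ onto $L^2(\tau)$.
\end{theorem}

\begin{proof}
Let $k(\alpha)$ be the nondecreasing multi-index in which each $i$ occurs $\alpha_i$ times. Its stabilizer in $S_{|\alpha|}$ is $S_\alpha:=S_{\alpha_0}\times S_{\alpha_1}\times\dotsm$. By Section~\ref{sym}, the space $\h^{\cd\alpha_0}\otimes\h^{\cd\alpha_1}\otimes\dotsm$ consists of the functions fixed by all $\Psi_\pi$ with $\pi\in S_\alpha$. In view of \eqref{int} and Proposition~\ref{cyclic}, it suffices to show that the map
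$$J:(f_\alpha)\mapsto\sum_\alpha P_{|\alpha|}(f_\alpha p_{k(\alpha)}),$$
defined on families with finitely many nonzero terms, is an isometry onto $\D$.

Let $f\in\mathbb F_\alpha$ and $g\in\mathbb F_\beta$. If $|\alpha|\ne|\beta|$, then $Jf\perp Jg$. If $|\alpha|=|\beta|=n$, then by \eqref{psi},
$$(Jf,Jg)_{\fg}=n!\,\big(P_n(fp_{k(\alpha)}),\,gp_{k(\beta)}\big)_{\g^{\otimes n}}
=\sum_{\pi\in S_n}(\Psi_\pi f,g)\,(U_\pi p_{k(\alpha)},p_{k(\beta)}),$$
the last two scalar products being those of $\h^{\otimes n}$ and $L^2(\mathbb R^n,\nu^{\otimes n})$. The $p_k$ are mutually orthogonal, and $U_\pi$ rearranges the entries of $k$. So a term vanishes unless $\alpha=\beta$ and $\pi\in S_\alpha$. In that case, each of the $\prod_i\alpha_i!$ terms equals $(f,g)\prod_iC_i^{\alpha_i}$. Thus $J$ is an isometry.

The $p_k$ span all polynomials in $x$, so the vectors $P_n(fp_k)$ span $\D$. By \eqref{psi},
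$$P_n(fp_k)=P_n\big((\Psi_\pi f)(U_\pi p_k)\big),\quad\pi\in S_n.$$
Choosing $\pi$ which sorts $k$, we may assume that $k=k(\alpha)$. Averaging the same identity over $S_\alpha$, we may also assume that $f$ is fixed by $S_\alpha$. Then $P_n(fp_k)$ lies in the range of $J$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A} M. Anshelevich, $q$-L\'evy processes, {\it J. Reine Angew. Math.} {\bf 576} (2004), 181--207; arXiv:math/0309147.

\bibitem{BL} M. Bo\.zejko, E. Lytvynov, Meixner class of non-commutative generalized stochastic processes with freely independent values I. A characterization, {\it Comm. Math. Phys.} {\bf 292} (2009), 99--129; arXiv:0812.0895.

\bibitem{BLR} M. Bo\.zejko, E. Lytvynov, I. Rodionova, An extended anyon Fock space and noncommutative Meixner-type orthogonal polynomials in infinite dimensions, arXiv:1309.6784.

\bibitem{BLW} M. Bo\.zejko, E. Lytvynov, J. Wysocza\'nski, Noncommutative L\'evy processes for generalized (particularly anyon) statistics, {\it Comm. Math. Phys.} {\bf 313} (2012), 535--569; arXiv:1106.2933.

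\bibitem{DL} S. Das, E. Lytvynov, A chaotic decomposition for generalized stochastic processes with independent values, arXiv:1310.0254.

\bibitem{Ito} K. It\^o, Multiple Wiener integral, {\it J. Math. Soc. Japan} {\bf 3} (1951), 157--169.

\bibitem{LM} A. Liguori, M. Mintchev, Fock representations of quantum fields with generalized statistics, {\it Comm. Math. Phys.} {\bf 169} (1995), 635--652; arXiv:hep-th/9403039.

\bibitem{L} E. Lytvynov, Orthogonal decompositions for L\'evy processes with an application to the gamma, Pascal, and Meixner processes, {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} {\bf 6} (2003), 73--102; arXiv:math/0204087.

\bibitem{NS} D. Nualart, W. Schoutens, Chaotic and predictable representations for L\'evy processes, {\it Stochastic Process. Appl.} {\bf 90} (2000), 109--122.

\end{thebibliography}

\end{document}
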